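# Two-dimensional spectroscopy beyond the pulse-overlap limit: the cost of removing finite-pulse artefacts in both detection modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional electronic spectroscopy (2DES) is interpreted through the response to infinitely short, weak pulses, but it is measured with pulses of finite duration and amplitude. Simulations have located the windows in which heterodyne-detected (HD) and fluorescence-detected (FD) spectra stay close to the ideal. Intensity cycling has since relaxed the limit on the amplitude, while the mixing of time orderings by overlapping pulses has remained an obstacle. Here we prove that both distortions can be removed together, down to zero waiting time, by a linear filter that needs no microscopic model of the sample. We also determine the cost. For Gaussian pulses of width $\sigma$, a sample with dynamical bandwidth $\Lambda$ and data error $\varepsilon$, the best attainable error is $\varepsilon\exp[c(\Lambda\sigma\ln\varepsilon^{-1})^{2/3}]$ up to logarithmic factors, with $c$ between two absolute constants. The law holds for both detection modes, and neither pulse shaping nor strong pulses of bounded area improve on it. Discarding the overlap region is strictly worse, raising the power $2/3$ to at least $3/4$.

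## 1. Introduction

A 2D spectrum links the frequency at which a sample is excited to the frequency at which it later responds. Its interpretation rests on double-sided Feynman diagrams, in which each pulse acts once, instantaneously and in a prescribed order [1]. A laboratory pulse meets none of these conditions. It may act several times, the sample evolves while it acts, and neighbouring pulses may act in the wrong order.

Anda and Cole examined these effects non-perturbatively for a four-level system [2]. They found windows of amplitude and duration in which the spectra are reliable, and showed that the windows differ between HD and FD. They also concluded that the effects of pulse overlap cannot be corrected. This would put the earliest dynamics, often the reason for doing the experiment, out of reach without shorter pulses.

In this work, we ask how well the ideal response can be *recovered* from finite-pulse data. We give upper and lower bounds of matching form, valid for open systems with any number of levels. They show that overlap can be corrected, and they replace the simulated window of pulse durations by a necessary and sufficient condition.

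## 2. Background

The amplitude problem is the better understood of the two. Phase cycling removes the lower orders [3,4]. Malý et al. introduced intensity cycling to separate the higher ones [5], and Krich et al. extended it to 2DES and optimised the intensities against noise [6,7]. The third-order signal obtained in this way is still convolved with the pulses.

For the duration, most work addresses the forward problem of calculating a distorted spectrum from a given model. Analytical results exist for Gaussian and Lorentzian pulses [8,9] and for separated pulses [10,11], and there are efficient methods that include overlap [12,13]. The resulting early-time artefacts are well documented [14,15].

Closest to our aim is the work of Higgins et al., who remove the pump spectrum from measured data with a Wiener filter [16]. That filter is independent of the waiting time and does not separate time orderings. Ordinary deconvolution along the waiting time would not do so either, because the ideal signal can jump where two pulses cross, and a symmetric filter returns the mean of the two sides. We know of no earlier stability bound or lower bound for recovering the time-ordered response in this region.

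Our methods come from the theory of analytic continuation. Optimal errors are known for several problems in one variable [17,18], including the extrapolation of a linear susceptibility [19]. Piecewise analyticity is also used to resolve the Gibbs phenomenon [20]. The new ingredients here are a continuation of the nonlinear susceptibility in three frequencies around all of its resonances, and physical samples that prove the resulting law optimal.

We make some simplifications. The field is classical, scalar and known, the sample is optically thin, and the rotating-wave approximation applies. In FD, the acquisition time covers the whole fluorescence decay.

## 3. Theory

We begin with the driven dynamics and the two kinds of reading. We then relate the phase-cycled signal to the diagrams, and end with an example of a model in our class.

### 3.1 The dynamics of the driven system

With $\hbar=1$, the density operator in the rotating frame obeys

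$$
\dot\rho=[\mathcal L+E(t)\mathcal V_++E^*(t)\mathcal V_-]\rho,\qquad \mathcal V_\pm=i[\mu_\pm,\,\cdot\,],\tag{1}
$$

where $\mu_+=\mu_-^\dagger$ is the raising part of the dipole operator. The Lindblad generator $\mathcal L$ is time independent and relaxes every state to the initial state $\rho_0$. We assume

$$
\|\mathcal L\|\le\Lambda,\qquad \|\mu_\pm\|\le\tfrac12,\tag{2}
$$

with superoperator norms induced by the trace norm. The first condition bounds the detunings and rates. The second fixes the unit of the field and gives $\|\mathcal V_\pm\|\le1$.

The number of levels is arbitrary, so vibrations and truncated bath modes may be included. A *sample* is such a system or a statistical mixture of them. Throughout, $C$ denotes constants that are independent of the sample, the delays, $\sigma$ and $\varepsilon$.

### 3.2 Heterodyne-Detected 2DES

With a local oscillator satisfying $\int|E_{\rm LO}|\,dt\le1$, the two quadratures form the complex reading

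$$
I_{\rm HD}=\int E_{\rm LO}^*(t)\,\mathrm{Tr}[\mu_-\rho(t)]\,dt.\tag{3}
$$

### 3.3 Fluorescence-Detected 2DES

Let $F$ be the emission-rate operator, with $\mathrm{Tr}[F\rho_0]=0$. The yield operator $Y=\int_0^\infty e^{\mathcal L^\dagger t}F\,dt$ satisfies $\mathcal L^\dagger Y=-F$, and we choose the unit of signal so that $\|Y\|\le1$. Integrating $d\,\mathrm{Tr}[Y\rho]/dt$ over all times gives the exact expression

$$
I_{\rm FD}=\int\mathrm{Tr}[F\rho(t)]\,dt=\int\mathrm{Tr}[Y(E\mathcal V_++E^*\mathcal V_-)\rho(t)]\,dt.\tag{4}
$$

Free evolution does not increase the trace norm. If $\int|E|\,dt\le\Theta$, the term of order $m$ in the Dyson series of either reading is therefore at most $(2\Theta)^m/m!$ in modulus.

### 3.4 Phase Cycling and the Diagrams

Consider the pulse train $E(t)=\theta\sum_{j=1}^p e^{i\phi_j}a(t-t_j)$, where $\int|a|\,dt\le1$. For FD, $p=4$. For HD, $p=3$ and $E_{\rm LO}(t)=a(t-t_4)$. Unless stated otherwise, $a$ is the unit-area Gaussian with spectrum $\hat a(\omega)=e^{-\sigma^2\omega^2/2}$.

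The signs $q=(-,+,+,-)$, $(+,-,+,-)$ and $(+,+,-,-)$ label the rephasing (R), nonrephasing (NR) and double-quantum coherence (DQC) signals. We average the reading over $\phi_j\in\{0,2\pi/3,4\pi/3\}$ with weight $\exp(-i\sum_{j\le p}q_j\phi_j)$. In HD, phase matching serves the same purpose. In FD, the usual 27 steps suffice when the common phase drops out [4].

Every surviving term contains at least one interaction with each pulse. All orders below $p$ thus cancel, whether or not the pulses overlap. The coefficient of $\theta^p$ is

$$
S(\mathbf t)=\int G(\mathbf s)\prod_{j=1}^4a_j(s_j-t_j)\,d^4s,\tag{5}
$$

where $a_j=a$ for $q_j=+$ and $a_j=a^*$ for $q_j=-$.

The kernel $G$ depends only on time differences and consists of 24 pieces. For the ordering $s_{\eta_1}<s_{\eta_2}<s_{\eta_3}<s_{\eta_4}$, with successive intervals $u=(u_1,u_2,u_3)$, it equals

$$
R_\eta(u)=\mathrm{Tr}\big[O_\eta\, e^{\mathcal Lu_3}\mathcal V_{q_{\eta_3}}e^{\mathcal Lu_2}\mathcal V_{q_{\eta_2}}e^{\mathcal Lu_1}\mathcal V_{q_{\eta_1}}\rho_0\big].\tag{6}
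$$

For FD, $O_\eta=i[Y,\mu_{q_{\eta_4}}]$. For HD, $O_\eta=\mu_-$ if $\eta_4=4$, and it vanishes otherwise.

Our target is the correctly ordered piece $R=R_{1234}$, which is the usual sum of diagrams. Its Fourier transform in $u_1$ and $u_3$ is the ideal 2D spectrum at waiting time $T=u_2$. By equation (2), every $R_\eta$ is an entire function with

$$
|R_\eta(u)|\le\exp\Big[\Lambda\sum_j\mathrm{dist}\big(u_j,[0,\infty)\big)\Big].\tag{7}
$$

We write $\mathcal K$ for the convex set of all kernels whose pieces are entire and satisfy (7).

### 3.5 Model

The four-level system of reference [2] is one member of this class. With the carrier midway between its two transitions, the Hamiltonian contributes 90 meV to $\|\mathcal L\|$. The dissipator contributes at most $2(41.3+13.78)$ meV. Hence $\Lambda=0.21$ eV suffices, giving $\Lambda\sigma\approx3$ at $\sigma=10$ fs. Its yield operator is $Y=1-|0\rangle\langle0|$. The filter below uses no information about the level scheme.

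## 4. Results

We allow a protocol to take any finite number of readings, chosen adaptively, with any fields satisfying

$$
\int|E|\,dt\le\Theta,\qquad|\hat E(\omega)|\le\Theta\,e^{-\sigma^2\omega^2/2}.\tag{8}
$$

The local oscillator obeys the same conditions with 1 in place of $\Theta$. This includes delayed, attenuated and shaped copies of the laser pulse. The area limit $\Theta>0$ is fixed but may be many Rabi cycles, and constants may depend on it.

Each reading carries an error of modulus at most $\varepsilon$. Let $\mathrm{Err}$ be the smallest error in $R(u)$ that can be guaranteed for all samples and all $u\in[0,\infty)^3$, where the protocol may depend on $u$. We write

$$
L=\ln(1/\varepsilon),\qquad X=(\Lambda\sigma L)^{2/3}.
$$

**Main result.** *For HD and FD, for the R and NR signals, and for $\varepsilon$ below a threshold depending only on $\Theta$,*

$$
L^{-5}\,\varepsilon\,e^{X/10}\;\le\;\mathrm{Err}\;\le\;L^{28}\,\varepsilon\,e^{32X}.\tag{9}
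$$

*The upper bound holds for every $\sigma$, and also for DQC. It is achieved by a sample-independent linear combination of readings from the ordinary pulse trains of section 3.4. The lower bound holds for $L^{-1}\le\Lambda\sigma\le L^{1/2}$, and arises at zero waiting time.*

For pulses of any fixed duration and any fixed amplitude limit, the error is thus $\varepsilon^{1-o(1)}$. A 2D spectrum computed over a fixed scan range inherits this accuracy.

More generally, $\mathrm{Err}$ cannot decrease as $\sigma$ grows, because the set (8) shrinks. Equation (9) therefore gives the window of pulse durations in either detection mode:

$$
\mathrm{Err}\le\varepsilon^{1-o(1)}\quad\text{if and only if}\quad\Lambda\sigma=o\big(\sqrt{\ln(1/\varepsilon)}\big).
$$

Sections 4.1 and 4.2 prove the upper bound, and section 4.3 proves the lower bound. Appendix B extends both to random noise.

### 4.1 Pulse Amplitude

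At a single amplitude, the reading error enters $S$ as $\varepsilon/\theta^p$, while the higher orders grow with $\theta$. This leaves a window that depends on the detection mode through $p$. We remove it by intensity variation [5,6], for which we need an error bound that is uniform over samples.

Set $\theta_0=\Theta/4$ and $d=\lceil L+2e\Theta\rceil$. For $|\theta|\le\theta_0$, the terms of order $d$ and above contribute at most

$$
\sum_{m\ge d}\frac{(2\Theta)^m}{m!}\le e^{2e\Theta-d}\le\varepsilon.
$$

We record the phase-cycled signal at $\theta=\theta_0x_i$, where $x_i=\cos[(2i-1)\pi/2d]$ and $i=1,\dots,d$. A negative amplitude means a phase shift of $\pi$. The coefficient of $\theta^p$ in the interpolating polynomial is the sum of these signals with weights

$$
w_i=\frac{2}{d\,p!\,\theta_0^p}\sum_{k=1}^{d-1}\mathsf T_k(x_i)\,\mathsf T_k^{(p)}(0),\tag{10}
$$

where $\mathsf T_k$ are the Chebyshev polynomials. Since $|\mathsf T_k^{(p)}(0)|\le k^p$, we have $\sum_i|w_i|\le d^{p+1}/\theta_0^p$. This yields $S(\mathbf t)$, at any delays, with error at most $CL^5\varepsilon$.

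### 4.2 Pulse Durations

A simple limit shows both the difficulty and the remedy. Fix positive first and last delays, put $T=\sigma x$ and let $\sigma\to0$. By (5), the NR signal tends to

$$
\Phi(x/\sqrt2)\,R_{\rm NR}+\Phi(-x/\sqrt2)\,R_{\rm DQC},
$$

where $\Phi$ is the normal distribution function and both responses are taken at zero waiting time. At $T=0$ the wrong ordering has weight one half, however short the pulses. However, the combination $S+\sqrt\pi\,\sigma\,\partial_TS$ at $T=0$ tends to $R_{\rm NR}$ alone. The variation of the signal across the overlap region distinguishes the orderings.

We now treat all orderings at finite duration, and allow any envelope $a$. Let $A(\Omega)$ be the infimum of the total variation of complex measures $\nu$ with $\hat\nu\hat a=1$ on $[-\Omega,\Omega]$. It is the cost of flattening the spectrum by combining delayed scans. We have $A\ge1$, and Wiener's lemma shows that $A$ is finite if $\hat a$ has no zero on the interval.

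**Stability estimate.** *Let $G\in\mathcal K$, and suppose $|S(\mathbf t)|\le\varepsilon\le1/e$ for all $\mathbf t$. For every $\Omega\ge4\Lambda$ and $u\in[0,\infty)^3$,*

$$
|R(u)|\le CL^{22}\,[\varepsilon A(\Omega)^4]^{\alpha},\tag{11}
$$

*where $\alpha\in(0,1]$ depends only on $\Omega/\Lambda$ and $\alpha\ge1-67\Lambda/\Omega$. For Gaussian pulses,*

$$
|R(u)|\le CL^{22}\,\varepsilon\,e^{32X}.\tag{12}
$$

We may apply this to half the difference of two kernels. Any model in $\mathcal K$ that fits the finite-pulse signal at all delays then has nearly the correct impulsive response, even if its level scheme is wrong. Equation (11) covers chirped, structured and strictly band-limited pulses.

In the proof we choose the unit of time so that $\Lambda=1$.

#### 4.2.1 The susceptibility and its resonances

Let $u^*$ be the target, and let $\mathbf s^*$ be ordered times with intervals $u^*$. With $\mathrm{sinc}\,z=\sin z/z$, define

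$$
W(\mathbf s)=\prod_{i<j}\mathrm{sinc}^2\frac{s_i-s_j-s_i^*+s_j^*}{100},\qquad \chi(\boldsymbol\omega)=\int GW\,e^{i\boldsymbol\omega\cdot\mathbf s}\,d^3s.\tag{13}
$$

Here $\sum_j\omega_j=0$, and the integral runs over three time differences. The window satisfies $W(\mathbf s^*)=1$ and $\int W\,d^3s\le(100\pi)^3$.

The ordering $\eta$ contributes

$$
\int_{[0,\infty)^3}R_\eta W\,e^{i\sum_j\lambda_ju_j}\,d^3u,\qquad\lambda_j=\sum_{i>j}\omega_{\eta_i}.
$$

Up to sign, each $\lambda_j$ is one of seven linear *forms*:

$$
\omega_1,\quad\omega_2,\quad\omega_3,\quad\omega_4,\quad\omega_1+\omega_2,\quad\omega_1+\omega_3,\quad\omega_1+\omega_4.
$$

Let some intervals $u_j$ be complex and keep the others real and non-negative. Each interval occurs in at most four factors of $W$, and is the only variable in one of them. By (7) and $|\mathrm{sinc}\,z|\le e^{|\mathrm{Im}\,z|}$, the modulus $|R_\eta W|$ is bounded by a product. The product contains $e^{1.08|u_j|}$ for each complex interval, and a shifted $\mathrm{sinc}^2(u_j/100)$ for each real one.

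For each complex interval, rotate the integration ray until $i\lambda_ju_j=-|\lambda_j||u_j|$. This is the standard continuation of the Laplace transform of an entire function [21]. Neighbouring rays give the same value by Cauchy's theorem, so the result is holomorphic for $|\lambda_j|>1.08$. It agrees with the original integral in the upper half-plane, and hence on the real axis by continuity.

For $|\lambda_j|\ge1.1$, each rotated integral contributes a factor of at most 50. Each unrotated integral contributes at most $100\pi$.

Now take real $\boldsymbol\omega$ and $\mathbf v$, both with zero sum. The function $z\mapsto\chi(\boldsymbol\omega+z\mathbf v)$ is holomorphic outside the discs $|\lambda(\boldsymbol\omega+z\mathbf v)|<1.1$, one for each form with $\lambda(\mathbf v)\ne0$. Outside these discs, and for all real $z$, it is bounded by $M=24(100\pi)^3$. Forms that are constant along the line stay real and cause no singularity.

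#### 4.2.2 Frequencies within the laser band

Fix $b>1.1$. Let $U_r$ be the set of real $\boldsymbol\omega$ at which at least $r$ linearly independent forms have modulus at most $b$. Put

$$
N_r=\sup_{U_r}|\chi|/M\le1.
$$

The set $U_0$ contains all frequencies, while $U_3$ is bounded. Indeed, an independent triple contains three, two, one or none of the single frequencies. Solving for the $\omega_j$ in these four cases bounds $(|\omega_j|/b)$, up to permutation, by

$$
(1,1,1,3),\qquad(1,1,2,2),\qquad(1,2,2,3),\qquad(\tfrac32,\tfrac32,\tfrac32,\tfrac32).
$$

On $U_3$ we therefore have $|\omega_j|\le3b$ and $\sum_j\omega_j^2\le18b^2$.

In the variable $s_j$, the function $We^{i\boldsymbol\omega\cdot\mathbf s}$ contains only frequencies of modulus at most $|\omega_j|+0.06$. Choose $\nu_j$ so that $\nu_j*a_j$ has unit spectrum on this band. Convolution with these four flattened pulses leaves $We^{i\boldsymbol\omega\cdot\mathbf s}$ unchanged. By Fubini's theorem, we can thus replace $G(\mathbf s)$ in (13) by $\int S(\mathbf s+\mathbf y)\prod_jd\nu_j(y_j)$. It follows that

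$$
N_3\le\varepsilon B,\qquad B=\sup_{U_3}\prod_jA(|\omega_j|+0.06).\tag{14}
$$

For a Gaussian, expand $h(\omega)=e^{\sigma^2\omega^2/2}$ in a Fourier series on $[-\Omega,\Omega]$, with coefficients $h_n$. Two integrations by parts show that, for $n\neq0$, $(-1)^nh_n$ is a positive multiple of

$$
\int_{-\Omega}^{\Omega}h''(\omega)\,[1-(-1)^n\cos(n\pi\omega/\Omega)]\,d\omega\ge0.
$$

Hence $\sum_n|h_n|=h(\Omega)$. A comb of delays with these weights gives $A(\Omega)\le e^{\sigma^2\Omega^2/2}$. In particular, $B\le e^{10\sigma^2b^2}$ for $b\ge22$.

#### 4.2.3 Frequencies outside the laser band

The central step carries the bound from $U_3$ to $U_0$, one rank at a time.

Let $\boldsymbol\omega\in U_r\setminus U_{r+1}$ with $r\le2$. Take $r$ independent forms of modulus at most $b$ at $\boldsymbol\omega$, and extend them, if necessary, to two independent forms. Let $\mathbf v$ span their common kernel. Between one and five forms vary along the line $\boldsymbol\omega+z\mathbf v$, and each of them is independent of the $r$ chosen forms.

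Each varying form defines a disc $|\lambda|\le1.1$ and a real slit $|\lambda|\le b$ in the $z$-plane. The slit lies in $U_{r+1}$, so $|\chi|\le MN_{r+1}$ on it. Thus every possible singularity is crossed by a longer slit on which $\chi$ is already controlled, however far the resonance lies from the laser band.

Remove all the discs and slits, and let $\alpha_0$ be a lower bound for the harmonic measure of the slits seen from $z=0$. The two-constants theorem [22] states that a holomorphic function bounded by 1, and by $N\le1$ on a boundary set of harmonic measure at least $\alpha_0$, is bounded by $N^{\alpha_0}$ at that point. Therefore

$$
N_r\le N_{r+1}^{\alpha_0},\qquad N_0\le(\varepsilon B)^{\alpha},\qquad\alpha=\alpha_0^3.\tag{15}
$$

To estimate $\alpha_0$, first consider one disc of radius $r_0=1.1$ with its slit. Apply the maps

$$
y=\frac12\Big(\frac\lambda{r_0}+\frac{r_0}\lambda\Big),\qquad\zeta=\sqrt{\frac{y+y(b)}{y-y(b)}}.
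$$

They take the exterior to the right half-plane and its real points to $\zeta>0$. The circle goes to the segments $\pm i[1/k,k]$, where $k=(b+r_0)/(b-r_0)$. Seen from a real point, the circle therefore has harmonic measure

$$
\frac2\pi\arctan\frac{k-1/k}{\zeta+1/\zeta}\le\frac4\pi\arctan\frac{r_0}{b}.
$$

Removing the other discs and slits can only lower this value. Summing over at most five discs gives $\alpha_0\ge1-22/(\pi b)$, and so $\alpha\ge1-22/b$.

We also need $\alpha_0>0$ when $b$ is close to 1.1. Harmonic measure is a hitting probability for Brownian motion. Before reaching a small disc, the motion must reach the boundary of the union of the larger discs $|\lambda|\le b$. Only finitely many directions $\mathbf v$ occur, so these discs have comparable radii. From any point of that boundary, a chain of overlapping balls follows the boundary to the tip of a slit while avoiding the small discs. The number of balls is bounded in terms of $b$. Each passage along the chain, and the final hit on the slit, has probability bounded below. Hence $\alpha_0$ can be chosen positive and dependent only on $b$.

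#### 4.2.4 The time-ordered response and the filter

Appendix A shows that, for every integer $d\ge1$,

$$
|R(u^*)|\le Cd^{22}(N_0+e^{-d}).\tag{16}
$$

We take $d=\lceil L\rceil$. With $b=(\Omega-0.06)/3$, equations (14)–(16) give (11). For Gaussian pulses and $b>22$ they give

$$
|R(u^*)|\le CL^{22}\,\varepsilon\exp\Big(10\sigma^2b^2+\frac{22L}{b}\Big).
$$

The first term in the exponent is the cost of measuring out to frequency $b$. The second is the cost of continuing beyond it. The choice $b=(L/\sigma^2)^{1/3}$ makes their sum $32X$. If this choice has $b\le22$, then $32X\ge L$, and (12) follows from $|R|\le1$. This completes the stability estimate.

A linear filter now follows by the duality argument of optimal recovery [23]. Let $D$ be the right-hand side of (12). By Montel's theorem, the kernels in $\mathcal K$ with $|R(u^*)|\ge2D$ form a compact set. Each $S(\mathbf t)$ is continuous on this set by dominated convergence. By (12), the open sets $\{|S(\mathbf t)|>\varepsilon\}$ cover it, so finitely many settings $\mathbf t^{(i)}$ suffice.

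Let $\|G\|$ be the norm whose unit ball is $\mathcal K$. By scaling,

$$
|R(u^*)|\le2D\max\Big\{\|G\|,\ \max_i|S(\mathbf t^{(i)})|/\varepsilon\Big\}.
$$

Apply the Hahn–Banach theorem to the space of pairs (kernel, data vector) with this maximum norm. It provides weights $c_i$ such that

$$
\sup_{G\in\mathcal K}\Big|R(u^*)-\sum_ic_iS(\mathbf t^{(i)})\Big|+\varepsilon\sum_i|c_i|\le2D.\tag{17}
$$

The weights may be chosen by minimising the left-hand side, a convex problem that does not involve the sample. Inserting the values of $S$ from section 4.1 gives a total error of at most $CL^5D$. This proves the upper bound in (9).

### 4.3 The Limit of Any Correction

For the lower bound we construct two samples with different impulsive responses, whose full non-perturbative readings agree within $\varepsilon$ for every field in (8).

#### 4.3.1 Two relaxation cascades

Put

$$
\gamma=\Lambda/2,\qquad n=\lfloor L/13\rfloor,\qquad Z=\varepsilon^{-1/3},\qquad\kappa^2=\varepsilon^{1/3}L^{-2}.
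$$

The levels are $|0\rangle$, $|1,k\rangle$ and $|2,k\rangle$ for $k=0,\dots,2n$, and the rotating-frame Hamiltonian is zero. Each level has one jump operator, with rate $\gamma$:

$$
|1,k\rangle\to|1,k+1\rangle\ \ (k<2n),\qquad|1,2n\rangle\to|0\rangle,\qquad|2,k\rangle\to|1,2n\rangle,\qquad|0\rangle\to|0\rangle.
$$

All coherences decay at rate $\gamma$, and $\|\mathcal L\|\le2\gamma=\Lambda$. The two samples differ only in the sign in

$$
\mu_+=\kappa\Big(|1,0\rangle\langle0|+\sum_km_k|2,k\rangle\langle1,k|\Big),\qquad m_k^2=\frac{1\pm g_k/Z}{2},\tag{18}
$$

where the real numbers $g_k$, with $|g_k|\le Z$, are chosen below.

Each loss of an excitation emits a photon, which is detected with efficiency one half. Then $Y$ is half the excitation number, and (4) becomes $I_{\rm FD}=\mathrm{Im}\int E^*\langle\mu_-\rangle\,dt$. Both readings are therefore fixed by the polarisation, which obeys the exact equation

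$$
\frac{d}{dt}\langle\mu_-\rangle=-\gamma\langle\mu_-\rangle+iE\,\langle[\mu_-,\mu_+]\rangle.\tag{19}
$$

The commutator is diagonal. Its entry at $|0\rangle$ is the same in both samples, and its entry at $|1,k\rangle$ differs by $\kappa^2g_k/Z$. The populations contain only even orders of the field.

To second order, the levels $|2,k\rangle$ are empty, and both samples feed $|1,0\rangle$ at the rate $\kappa^2J_1(s)$, where

$$
J_1(s)=2\,\mathrm{Re}\Big[E^*(s)\int_0^\infty e^{-\gamma v}E(s-v)\,dv\Big].
$$

The population then spreads along the cascade with Poisson weights. Define

$$
f(T)=e^{-\gamma T}\sum_kg_k\frac{(\gamma T)^k}{k!}.
$$

By (19), the impulsive HD responses, for both R and NR, differ by

$$
\Delta R(u)=i\kappa^4Z^{-1}e^{-\gamma(u_1+u_3)}f(u_2).\tag{20}
$$

The FD difference is $-i/2$ times this.

The HD readings agree below third order, and the fourth order vanishes. Each dipole operator carries a factor $\kappa$, so the Dyson bound limits all remaining orders to $C\kappa^6$. Thus

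$$
\Delta I_{\rm HD}=\frac{i\kappa^4}{Z}\int ds\int_0^\infty dT\,J_2(s)f(T)J_1(s-T)+O(\kappa^6),
$$

where $J_2(s)=E(s)\int_0^\infty e^{-\gamma v}E_{\rm LO}^*(s+v)\,dv$. For FD we set $E_{\rm LO}=E$ and take the imaginary part.

Convolving the two Gaussian bounds from (8) gives $|\hat J_{1,2}(\omega)|\le C(\gamma\sigma)^{-1}e^{-\sigma^2\omega^2/4}$. The Laplace transform of $f$ is $H(z)/(z+\gamma)$, with

$$
H(z)=\sum_kg_k\Big(\frac{\gamma}{z+\gamma}\Big)^k.
$$

Parseval's identity then shows, for either detection mode and every allowed field, that

$$
|\Delta I|\le\frac{C\kappa^4}{Z(\gamma\sigma)^3}\int|H(i\omega)|\,e^{-\sigma^2\omega^2/2}\,\sigma\,d\omega+C\kappa^6.\tag{21}
$$

#### 4.3.2 Hiding the difference from the laser

We need $H$ to be small within the laser band, while $f(0)=g_0=H(\infty)$ is large. Let $\Omega=(4n\gamma/\sigma^2)^{1/3}$ and $x=\gamma/\Omega$, and choose

$$
H(z)=\Big(\frac{z-\gamma}{z+\gamma}\Big)^n\,\mathsf T_n\Big(\frac{2(1+x^2)z^2}{z^2-\gamma^2}-1\Big).\tag{22}
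$$

At $z=i\omega$ the prefactor has modulus one. The argument of $\mathsf T_n$ rises from $-1$ at $\omega=0$, through $1$ at $|\omega|=\Omega$, to $1+2x^2$ at infinity. Hence $|H(i\omega)|\le1$ for $|\omega|\le\Omega$, and at all real frequencies

$$
|H(i\omega)|\le H(\infty)=\cosh(2n\,\mathrm{arsinh}\,x)\le e^{2nx}=e^{\sigma^2\Omega^2/2}.
$$

The Gaussian weight outside $[-\Omega,\Omega]$ is at most $\sqrt{2\pi}\,e^{-\sigma^2\Omega^2/2}$. The integral in (21) is therefore at most $2\sqrt{2\pi}$.

We must check that (22) gives allowed dipoles. Put $w=(z-\gamma)/(z+\gamma)$, so that $z^2/(z^2-\gamma^2)=(w+2+w^{-1})/4$. Then $H$ is a real polynomial of degree $2n$ in $w$. By Cauchy's estimate on $|w|=1$, its coefficients have modulus at most $H(\infty)$. Substituting $w=1-2\gamma/(z+\gamma)$ gives

$$
\sum_k|g_k|\le\tfrac32\,9^nH(\infty).
$$

For small $\varepsilon$ we have $n\ge L/16$, so $x^3=(\Lambda\sigma)^2/16n\le1$. The sum is then at most $\frac32(9e^2)^{L/13}$, which is below $Z=e^{L/3}$, as required.

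Since $\Lambda\sigma\ge1/L$, equation (21) now gives $|\Delta I|\le C\varepsilon/L\le\varepsilon$. The two samples can return identical data to any protocol.

On the other hand, $\mathrm{arsinh}\,x\ge0.88x$ on $[0,1]$, and $2nx\ge X/8$. Hence $f(0)\ge\frac12e^{X/10}$. By (20), the responses at $u=0$ differ by at least $\frac14L^{-4}\varepsilon e^{X/10}$ in both modes. Any estimate misses one of them by at least half this amount, which proves the lower bound in (9). The factor $e^{-\gamma(u_1+u_3)}$ in (20) shows that the hidden difference is a whole Lorentzian peak in the zero-waiting-time spectrum.

### 4.4 Discarding the Overlap Region

A natural alternative is to keep only well-separated pulses and extrapolate to $T=0$. At $T=\sigma\sqrt L$, the wrong order of pulses 2 and 3 still has weight $\varepsilon^{1/4+o(1)}$. A rule that keeps this weight below the data error must therefore discard at least all shorter waiting times.

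*Fix $\Lambda\sigma$. Suppose $S$ is known within $\varepsilon$ only for $t_1\le t_2$, $t_3\le t_4$ and $t_3-t_2\ge\sigma\sqrt L$. For small $\varepsilon$, every estimate of the R or NR response at $u=0$ then has worst-case error at least*

$$
\varepsilon\exp\big[\tfrac18(\Lambda\sigma)^{1/2}L^{3/4}\big].\tag{23}
$$

To show this, we keep the samples (18) and change only the $g_k$. Put $T_1=\sigma\sqrt L/2$ and $y=2\gamma T_1$, and take

$$
f(T)=e^{-(2\gamma T-y)/2}\,\mathrm{La}_n(2\gamma T-y),\qquad\mathrm{La}_n(-y)=\sum_j\binom nj\frac{y^j}{j!},
$$

where $\mathrm{La}_n$ is the Laguerre polynomial. Differentiating the series gives $|g_k|\le4^ne^{3y/2}\le Z$.

The classical bound $e^{-v/2}|\mathrm{La}_n(v)|\le1$ for $v\ge0$ [24] gives $|f(T)|\le1$ for $T\ge T_1$. On $[0,T_1]$ the series gives $|f(T)|\le f(0)\le e^{y/2+2\sqrt{ny}}=e^{o(L)}$.

By (19) and its conjugate, the two kernels differ in every ordering by at most $\kappa^4|f(u_2)|/Z$. The middle interval $u_2$ falls below $T_1$ only if $s_j-s_i<T_1$ for some $i\in\{1,2\}$ and $j\in\{3,4\}$. At the retained delays, this event has Gaussian weight at most $2e^{-L/16}$. Therefore

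$$
|\Delta S|\le\varepsilon L^{-4}\,[1+2e^{-L/16}f(0)]\le\varepsilon.
$$

Finally, the single term $j=\lfloor\sqrt{ny}/e\rfloor$ of the series gives $f(0)\ge(ny/j^2)^j\ge e^{2j}$. Since $ny\sim\Lambda\sigma L^{3/2}/26$ and $2/(e\sqrt{26})>1/8$, equation (20) yields (23).

The ratio of (23) to the upper bound in (9) diverges as $\varepsilon\to0$. Delays at which the pulses overlap are thus needed for optimal recovery from these scans.

## 5. Conclusions

The distortions caused by finite pulse amplitude and duration, including incorrect time ordering, can be removed from HD and FD spectra without a microscopic model. At fixed pulse parameters, the resulting noise amplification grows more slowly than any power of $1/\varepsilon$. Its logarithm is of order $(\Lambda\sigma\ln\varepsilon^{-1})^{2/3}$, and no protocol with the same laser bandwidth and bounded pulse area does better. Although their uncorrected spectra fail in different ways [2], the two detection modes obey the same law after correction.

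The result is asymptotic. The constants in (9) are far apart, and the upper bound is not numerically useful at the parameters of section 3.5 and ordinary laboratory noise. We have characterised the filter by a convex problem, but have not computed or tested its weights. The bandwidth assumption also excludes an instantaneous solvent response, which would have to be subtracted separately.

For experiments, the analysis favours scanning through the overlap region and into reversed pulse orders, at several amplitudes, and keeping those data. They carry information about the earliest dynamics that well-separated pulses cannot supply with the same accuracy.

## Appendix A. Return to the Time Domain

We prove (16), with $\Lambda=1$. By (7) and (13), the product $RW$ is bounded by an absolute constant on the polydisc of radius $e$ about $u^*$. Let $P(x)$ be the Taylor polynomial of $(RW)(u^*+x)$ of total degree below $d$. Cauchy's estimate along the lines $u^*+\zeta x$ gives

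$$
|(RW)(u^*+x)-P(x)|\le Ce^{-d}\quad\text{for }x\in[0,1]^3,\qquad P(0)=R(u^*).
$$

Let $\|P\|$ be the maximum of $|P|$ on this cube, and put $\beta(x)=\prod_jx_j^2(1-x_j)^2$. Markov's inequality gives $\|\partial_jP\|\le2d^2\|P\|$. Hence $|P|\ge\|P\|/2$ on some subcube of side $1/(12d^2)$. The integral of $x^2(1-x)^2$ over any subinterval of $[0,1]$ of length $l$ is at least $l^3/C$. It follows that

$$
\|P\|^2\le Cd^{18}\int|P|^2\beta\,d^3x.
$$

Extend $\psi=P^*\beta$ by zero outside the cube. It is continuously differentiable, with second derivatives bounded by $Cd^4\|P\|$. In three dimensions, the Cauchy–Schwarz inequality gives $\|\hat\psi\|_1\le C\|\psi\|_{H^2}\le Cd^4\|P\|$.

The shifted cube lies in the correctly ordered sector, where $G=R$. Fourier inversion therefore gives

$$
\Big|\int(RW)(u^*+x)\,\psi(x)\,d^3x\Big|\le C\sup|\chi|\;\|\hat\psi\|_1\le Cd^4N_0\|P\|.
$$

Replacing $RW$ by $P$ changes the integral by at most $Ce^{-d}\|P\|$. Combining these bounds gives $\|P\|\le Cd^{22}(N_0+e^{-d})$, which implies (16).

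## Appendix B. Random Noise

Suppose that $N$ readings are available, each with independent Gaussian noise of unit variance. Then (9) holds for the root-mean-square error, with $\varepsilon=N^{-1/2}$.

For the upper bound, the phase cycle and equations (10) and (17) combine into one sum $\sum_iv_iI_i$ over settings. Both its bias and $\varepsilon V$, where $V=\sum_i|v_i|$, are at most $CL^5D$. For each reading, choose setting $i$ with probability $|v_i|/V$ and multiply the result by $Vv_i/|v_i|$. The noiseless readings are bounded, by (3) and (4). The average of the $N$ results therefore has the required mean and a variance of at most $CV^2/N$.

For the lower bound, the two samples of section 4.3 have mean readings within $\varepsilon$ at every setting. By the chain rule, the Kullback–Leibler divergence between their complete records is at most $N\varepsilon^2=1$, even for adaptive protocols. The two error probabilities of any test between them then sum to at least $1/(2e)$ [25]. For one of the samples, the root-mean-square error is consequently at least a fixed fraction of $|\Delta R(0)|$.
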